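\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Sharp bounds for ordinary and abelian Zimin patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Zimin patterns are given by $Z_1=x_1$ and $Z_n=Z_{n-1}x_nZ_{n-1}$. Let $f(n,q)$ be the least length which forces a copy of $Z_n$ in a word over $q$ letters. Let $g(n,q)$ be the corresponding length for abelian copies, where occurrences of the same variable need only be anagrams. We prove that $g(n,q)=3^{(1+o(1))q^{n-2}}$ whenever $3\le n=o(q)$. For fixed $n$, the previous lower bounds were polynomial in $q$. We also prove that $f(3,q)=(\frac34+\frac98\sqrt e+o(1))2^qq!$, which answers a question of Conlon, Fox and Sudakov in the negative.
\end{abstract}

\section{Introduction}

Once a Ramsey-type theorem guarantees some structure in every large system, the next task is to find out how large the system has to be. In this paper, we take up two questions of this kind about words.

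A \emph{copy} of a pattern $P$ in a word $w$ is a string of consecutive letters of $w$ obtained from $P$ by replacing each variable with a nonempty word. A pattern is \emph{unavoidable} if, over each finite alphabet, only finitely many words have no copy of it. Such patterns were described by Bean, Ehrenfeucht and McNulty~\cite{BEM} and by Zimin~\cite{Z}. They are exactly those with a copy in one of the \emph{Zimin patterns} $Z_1=x_1$, $Z_n=Z_{n-1}x_nZ_{n-1}$.

Write $f(n,q)$ for the least $N$ such that all words of length $N$ over $q$ letters have a copy of $Z_n$. Cooper and Rorabaugh~\cite{CR} and Rytter and Shur~\cite{RS} gave tower-type upper bounds for this function. Tower-type lower bounds were found by Conlon, Fox and Sudakov~\cite{CFS} and by Carayol and G\"oller~\cite{CG}. For fixed $n$ and large $q$, the bounds in~\cite{CFS} match up to a factor $1+o(1)$ in the top exponent.

Much less has been known about the abelian problem. Two words are \emph{anagrams} if each letter appears equally often in both. An \emph{abelian copy} of a pattern is defined like a copy, except that different occurrences of a variable may be replaced by different anagrams of the same word. This notion goes back to Erd\H{o}s's question on abelian squares, settled for four letters by Ker\"anen~\cite{K}, and was studied for general patterns by Currie and Linek~\cite{CL}.

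Let $g(n,q)$ be the least length forcing an abelian copy of $Z_n$ over $q$ letters. First moment arguments due to Tao~\cite{T}, Jug\'e~\cite{Ju} and Carayol and G\"oller~\cite{CG} give lower bounds of the shape $q^{O(2^n)}$, while the upper bound in~\cite{CG} is $2^{(4q)^n(n-1)!}$. For fixed $n$, these estimates leave open whether $g(n,q)$ is polynomial in $q$. Our first theorem shows that it is not and gives the asymptotics of its logarithm.

\begin{theorem}\label{thm:ab}
For every $\epsilon>0$ there is $C$ such that, for all $n\ge3$ and $q\ge C$,
\[3^{(1-\epsilon)(q-C)^{n-2}}\le g(n,q)\le 3^{(1+\epsilon)(q+1)^{n-2}}.\]
In particular, $g(n,q)=3^{(1+o(1))q^{n-2}}$ whenever $3\le n=o(q)$.
\end{theorem}

As in~\cite{CFS}, the lower bound applies the Lov\'asz local lemma to a random word which runs through the alphabet cyclically. The new difficulty is that a subword of length $d$ has only about $d^q$ possible vectors of letter counts. To use nearly all of them, we need the letter frequencies to fluctuate on many scales at once, and a fluctuation on one scale disturbs all the others. We deal with this by first building a real-valued path for the letter counts to follow, working from the largest scale downwards. Only then do we choose the word.

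Our second theorem concerns ordinary copies. Conlon, Fox and Sudakov showed that $f(3,q)/(2^qq!)$ lies between $\frac34$ and $3\sqrt e$ for large $q$. They suspected that it tends to $2\sqrt e\approx3.297$ and asked for a proof or disproof~\cite[Question 5.1]{CFS}. The limit exists, but is approximately $2.605$.

\begin{theorem}\label{thm:f3}
$f(3,q)=\left(\frac34+\frac98\sqrt e+o(1)\right)2^qq!$.
\end{theorem}

The upper bound in Theorem~\ref{thm:ab} is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:f3} contains the proof of Theorem~\ref{thm:f3}. We finish by noting where our methods fall short. Logarithms are to base $2$.

\section{The upper bound for abelian copies}\label{sec:upper}

Every word of length $2q+1$ has two equal letters at distance at least two. Following~\cite{RS}, we call a subword with such letters at its ends a \emph{minimal copy} of $Z_2$ if no proper subword has the same property. A minimal copy is either $aaa$ or $aUa$, where $U$ is a nonempty product of distinct letters other than $a$, each written once or twice in succession.

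The \emph{type} of an abelian copy of $Z_k$ records, for each of the $k$ variables, how often each letter occurs in the words replacing it. Two copies of the same type with at least one letter between them give an abelian copy of $Z_{k+1}$. To make the pigeonhole principle efficient, we carry many copies through the induction.

\begin{theorem}\label{thm:upper}
For $n\ge3$ and $q\ge2$, $g(n,q)\le\left(12q(q+1)3^q\right)^{(q+1)^{n-3}}$.
\end{theorem}

\begin{proof}
For each $k\ge2$, we find positive integers $L_k,m_k$ and a set of at most $T_k$ types with the following property. Every word of length $L_k$ has $m_k$ abelian copies of $Z_k$ which miss its last letter and have distinct types from this set. Minimal copies allow us to take $L_2=2q+2$, $m_2=1$ and $T_2=q3^q$.

Given these parameters for $k$, let $r=\lceil 2T_k/m_k\rceil$ and $L_{k+1}=rL_k$. Cutting a word of this length into $r$ equal parts gives $rm_k$ copies of $Z_k$. Any two of the same type lie in different parts, so there is a letter between them. Within each type, pair the first copy with the last, the second with the second last, and so on. This gives at least $(rm_k-T_k)/2\ge rm_k/4$ abelian copies of $Z_{k+1}$. Their types are distinct, because nested pairs have middle parts of different lengths. We may therefore take
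\[m_{k+1}=\lceil rm_k/4\rceil,\qquad T_{k+1}=T_kL_{k+1}^q.\]

By induction, $L_k/m_k\le4^{k-2}(2q+2)$. Since $m_k\le T_k$, we have $r\le3T_k/m_k$, so
\[L_{k+1}\le B_{k+1}:=6(q+1)4^{k-2}T_k.\]
Hence $2B_{k+2}\le8B_{k+1}^{q+1}\le(2B_{k+1})^{q+1}$. As $g(n,q)\le L_n$ and $2B_3=12q(q+1)3^q$, the theorem follows.
\end{proof}

\section{Keeping anagrams apart}\label{sec:lower}

We will use the local lemma three times, always in the following form. It is the general local lemma (see~\cite{AS}) with the weight of each event equal to twice its probability.

\begin{lemma}\label{lem:LLL}
Consider finitely many events, each determined by at most $v$ members of a family of independent random variables. Suppose that, for each variable, the probabilities of the events depending on it sum to at most $1/(4v)$. Then, with positive probability, none of the events occurs.
\end{lemma}

We begin with the paths which will guide the letter counts. Call a piecewise linear function $G:\mathbb R\to\mathbb R$ a \emph{$\theta$-path} if it is continuous and all its slopes lie in $[1-\theta,1+\theta]$. Given $x\le y\le x'\le y'$, write
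\[\Delta G=\big(G(y)-G(x)\big)-\big(G(y')-G(x')\big).\]

\begin{lemma}\label{lem:paths}
For all $0<\theta\le1/3$ and $K\ge1$, there is $C$ with the following property. Let $q\ge2C$, $s_1\ge2^q$ and $s_{k+1}=s_k^{q-C}$ for $k\ge1$. Then, for every $N$, there are $\theta$-paths $G_1,\dots,G_q$ such that $\max_i|\Delta G_i|>K$ for all integers $0\le x\le y\le x'\le y'\le N$ which, for some $k\ge1$, satisfy
\begin{equation}\label{eq:level}
y-x\ge s_k\quad\text{and}\quad y'-x\le s_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $C_0=7+\log(32K/\theta)$ and $C=C_0+10$. With $s_0=1$, let
\[\eta_k=\theta2^{-k-1},\qquad M_k=K+s_{k-1}^3.\]
Since $s_k\ge2^{kq}$ and $s_{k-1}^{3q}\le s_k^6$, we have
\begin{equation}\label{eq:loss}
(8M_k/\eta_k)^q\le\left((32K/\theta)\,2^ks_{k-1}^3\right)^q\le s_k^{C_0}.
\end{equation}

A \emph{random function of scale $s$ and slope $\eta$} is obtained by choosing independent uniform values in $[0,\eta s/2]$ at the multiples of $s/2$ and interpolating linearly. Let $h$ be such a function and suppose that $y-x\ge s$. The value at a grid point nearest to $x$ has coefficient at least $1/2$ in $h(x)$. It has no effect on $h(y)$, $h(x')$ or $h(y')$. Conditioning on all the other values, we obtain, for any real $c$ and any $M>0$,
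\begin{equation}\label{eq:anti}
\Pr\big[|\Delta h+c|\le M\big]\le\frac{8M}{\eta s}.
\end{equation}

We will take $G_i(x)=x+\sum_kh_{k,i}(x)$, where the sum is over those $k\ge1$ with $s_k\le N$. Here $h_{k,i}$ is an outcome of the sum of two independent random functions of slope $\eta_k$, one of scale $s_k$ and one of scale $s_k^3$. As $\sum_k2\eta_k\le\theta$, each $G_i$ is a $\theta$-path. Moreover, $0\le h_{j,i}\le\eta_js_j^3$, so the terms with $j<k$ contribute at most $s_{k-1}^3$ to $|\Delta G_i|$.

We choose the $h_{k,i}$ in decreasing order of $k$. Suppose that the terms with index greater than $k$ are fixed and write $s=s_k$. Choose the $h_{k,i}$ independently at random and put $H_i(x)=x+\sum_{j\ge k}h_{j,i}(x)$. Call a quadruple satisfying~\eqref{eq:level} \emph{short} if $y-x<s^3$ and \emph{long} otherwise. A short quadruple with $y'-x'>4s^3$ has $|\Delta G|>s^3>K$ for every $\theta$-path $G$, so we may discard it. For each remaining quadruple, the bad event is that $|\Delta H_i|\le M_k$ for all $i$. If this event is avoided, then $\max_i|\Delta G_i|>K$, however the later terms are chosen.

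By~\eqref{eq:loss} and~\eqref{eq:anti}, a short event has probability at most $s^{C_0-q}$ and a long event has probability at most $s^{C_0-3q}$. Regard the $q$ values at a point of either grid as a single variable. Each event depends on at most $16$ variables, and each variable affects the functions at no more than $2s^3$ integers. A given integer belongs to at most $20s^6s_{k+1}$ short quadruples and $4s_{k+1}^3$ long ones, as is seen by choosing its role and then $y-x$, $y'-x'$ and $y'-x$. The events depending on a given variable therefore have total probability at most
\[2s^3\left(20s^{6+C_0-C}+4s^{C_0-3C}\right)\le\frac{48}{s}<\frac1{64}.\]
By Lemma~\ref{lem:LLL}, the $h_{k,i}$ can be chosen so that no bad event occurs.
\end{proof}

We next turn these paths into a word of the form
\begin{equation}\label{eq:word}
w=\prod_{j=0}^N a_1^{e_1(j)}a_2^{e_2(j)}\cdots a_q^{e_q(j)},\qquad e_i(j)\in\{0,1,2\}.
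\end{equation}
The $j$th factor is \emph{round} $j$, and each of the powers $a_i^{e_i(j)}$, empty or not, is a \emph{slot}. A subword which begins in round $x$ and ends in round $y$ has \emph{span} $y-x$.

\begin{lemma}\label{lem:word}
Let $1/\delta\ge100$ be an integer and let $\theta=\delta/4$. There is $K\ge1$ such that, for all sufficiently large $q$, all $N$ and all $\theta$-paths $G_1,\dots,G_q$, some word of the form~\eqref{eq:word} has the following properties.
\begin{enumerate}
\item In a subword beginning in round $x$ and ending in round $y$, the number of occurrences of $a_i$ is within $K/2$ of $G_i(y)-G_i(x)$. The same holds for the product of rounds $x,\dots,y$.
\item Every abelian copy of $Z_3$ has span greater than $3^{(1-16\delta)q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be a multiple of $1/\delta$ which is large in terms of $\delta$, and let $K=8b$. For each $i$, divide the integers into \emph{blocks} of length $b$ whose first elements are congruent to $i$ modulo $b$. We define $e_i$ on every block meeting $[0,N]$, independently for different letters and blocks.

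Call the first $(1-\delta)b$ elements of a block \emph{free} and the last $\delta b$ \emph{correcting}. Choose the free exponents independently and uniformly from $\{0,1,2\}$, conditioned on their sum being within $\delta b/2$ of $(1-\delta)b$. For large $b$, we are conditioning on an event of probability at least $1-\delta$. Then use any fixed rule to choose the correcting exponents so that the total on the block $[x,x+b)$ is
\[\lfloor G_i(x+b)\rfloor-\lfloor G_i(x)\rfloor.\]
This is possible, because the required total is within $\theta b+1\le\delta b/2$ of $b$.

Up to an additive constant, the running count of $a_i$ equals $\lfloor G_i\rfloor$ at the start of each block. It therefore stays within $2b$ of $G_i$ throughout. This proves the first property for every outcome.

Put $s=3^{(1-16\delta)q}$ and suppose that the second property fails. The two abelian copies of $Z_2$ in the offending copy of $Z_3$ are disjoint anagrams $u$ and $u'$. Let $u$ run from round $x$ to round $y$ and $u'$ from round $x'$ to round $y'$, so that $x\le y\le x'\le y'\le x+s$. The word $u$ has two equal letters at distance at least two. They lie in different slots, so the first and last slots of $u$ are at least $q$ slots apart. Also, if $y-x<b$, then the first property gives $y'-x'\le10b$.

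For each choice of the four end slots subject to these restrictions, we define a bad event. It states that every letter not belonging to one of the four slots occurs as often between the first two slots as between the last two. It suffices to avoid all of these events. Since block totals are fixed, such an event depends only on the at most $4q$ blocks containing $x$, $y$, $x'$ or $y'$.

Fix an event. Call $a_i$ \emph{regular} if it belongs to none of the four slots and each of $x,y,x',y'$ has its position within its $a_i$-block in $[\delta b,(1-2\delta)b)$. As the blocks are staggered, there are at least $(1-13\delta)q$ regular letters when $q$ is large. For a regular letter, the event requires that
\begin{equation}\label{eq:chi}
\sum_j\chi(j)e_i(j)=0,
\end{equation}
where $\chi(j)$ is $1$ if the slot of $a_i$ in round $j$ lies between the first two end slots, $-1$ if it lies between the last two and $0$ otherwise.

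Condition on all blocks except the one containing $x$. By regularity, $\chi$ has a constant value $c$ on the correcting part of this block. The left side of~\eqref{eq:chi} is then a constant plus $\sum(\chi(j)-c)e_i(j)$, summed over the free part. The function $\chi$ jumps from $0$ to $1$ at $x$ or $x+1$, so one of these coefficients is nonzero. Hence~\eqref{eq:chi} has probability at most $1/(3(1-\delta))$.

If $y-x\ge b$, we can say more. In this case $c=1$, and the first $\delta b$ coefficients all equal $-1$. The probability of~\eqref{eq:chi} is therefore $O((\delta b)^{-1/2})$, which is at most $3^{-4}$ for large $b$.

Different letters are independent. Thus, a bad event has probability at most $3^{-(1-15\delta)q}$ when $y-x<b$ and at most $3^{-3q}$ otherwise. A given block is involved in $O_b(q^4s)$ events of the first kind and $O_b(q^4s^3)$ of the second. Their total probability is $O_b(q^43^{-\delta q})$, which is less than $1/(16q)$ for large $q$. Lemma~\ref{lem:LLL} completes the proof.
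\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound, choose $\delta\le\epsilon/16$ as in Lemma~\ref{lem:word}, and take $\theta$ and $K$ from that lemma and $C$ from Lemma~\ref{lem:paths}. For large $q$, apply the two lemmas in turn, with $s_1=3^{(1-16\delta)q}$ and $N=\lfloor s_{n-2}\rfloor$, to obtain paths $G_i$ and a word $w$.

We claim that every abelian copy of $Z_{k+2}$ in $w$ has span greater than $s_k$. For $k=1$, this is the second property in Lemma~\ref{lem:word}. Suppose that it holds for $k$ and consider an abelian copy of $Z_{k+3}$. Its two copies of $Z_{k+2}$ are anagrams, running from round $x$ to $y$ and from round $x'$ to $y'$, say. Then $y-x>s_k$, and the first property gives $|\Delta G_i|\le K$ for all $i$. By Lemma~\ref{lem:paths}, $y'-x>s_{k+1}$, as claimed.

It follows that $w$ has no abelian copy of $Z_n$. Its length is at least
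\[q\big((1-\theta)N-K\big)\ge s_{n-2}=3^{(1-16\delta)q(q-C)^{n-3}}.\]
The lower bound required of $q$ depends only on $\epsilon$, so increasing $C$ gives the theorem.
\end{proof}

\section{Determining $f(3,q)$ asymptotically}\label{sec:f3}

We now return to ordinary copies. A word contains $Z_3$ exactly when some minimal copy of $Z_2$ appears twice with at least one letter in between.

The \emph{skeleton} $s$ of a word $w$ is obtained by shrinking each maximal run of equal letters to a single letter. When all runs have length one or two, we recover $w$ by attaching a bit to each position of $s$, with $1$ marking the letters to be doubled. A \emph{return} is an interval $[i,j]$ in which $s_i=s_j$ is the only pair of equal letters. Its \emph{deficiency} $t=q-(j-i)$ is the number of letters it misses. Its \emph{label} consists of the word $s_i\cdots s_{j-1}$ and the bits at positions $i+1,\dots,j-1$. Returns correspond to the occurrences of minimal copies $aUa$, and the label specifies the word $aUa$. The number of possible labels of deficiency $t$, for $0\le t\le q-2$, is
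\[N_t=2^{q-t-1}q!/t!.\]

Two returns $[i,j]$ and $[i',j']$ with $i<i'$ and the same label must have $i'\ge j$. We call them \emph{linked} if $i'=j$. In that case the two minimal copies overlap or touch, and otherwise there is a letter between them. Thus, a word with runs of length at most two avoids $Z_3$ if and only if any two returns with the same label are linked.

A label of deficiency $t$ can account for $t+1$ positions of the skeleton, and it can be used twice. The reason that the constant is smaller than $2\sqrt e$ is that it can hardly ever do both. Accordingly, we put
\[S=\sum_{t=0}^{q-2}\max(2,t+1)N_t=\left(\tfrac12+\tfrac34\sqrt e+o(1)\right)2^qq!.\]
The next lemma gives the upper bound in Theorem~\ref{thm:f3}. It refines the count in~\cite{CFS}. A similar accounting of advances and forced loops appears in Gruznov's computer-assisted proof that $f(4,2)=18615$~\cite{Gr}.

\begin{lemma}\label{lem:count}
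If $w$ avoids $Z_3$ and has skeleton $s$, then
\[|s|\le S+o(2^qq!)\quad\text{and}\quad |w|=\tfrac32|s|+o(2^qq!).\]
\end{lemma}

\begin{proof}
Each letter has at most one run of length three or more, and this run has length at most six. Call a return \emph{exceptional} if it meets such a run. There are $O(q^2)$ exceptional returns. Among the others, equal labels are linked, so each label occurs at most twice.

List the returns $[i_1,j_1],[i_2,j_2],\dots$ from left to right and call $j_{k+1}-j_k$ the \emph{advance} of the $k$th, giving the last one advance $0$. The advances sum to $|s|-O(q)$. The letters strictly between $i_k$ and $j_{k+1}$ are distinct, so a return of deficiency $t$ has advance at most $t+1$.

Suppose that a label of deficiency $t$ occurs twice. On the union of the two linked returns, $s$ has period $q-t$. Hence the second return is immediately preceded by $q-t$ returns of deficiency $t$ and advance $1$, starting with the first. The two advances therefore sum to at most $2$, unless the second is greater than $1$, when they sum to at most $t+2$. Different pairs of the latter kind have disjoint sets of $q-t$ preceding returns, so there are at most $(2N_t+O(q^2))/(q-t)$ such pairs. Therefore,
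\[|s|\le S+\sum_{t=0}^{q-2}\frac{2tN_t}{q-t}+O(q^4)=S+O(2^qq!/q).\]

For the second assertion, call a label \emph{typical} if its deficiency is at most $\sqrt q$ and its number of ones is within $q^{2/3}$ of $q/2$. By the Chernoff bound and the formula for $N_t$, only $o(2^qq!/q)$ labels are not typical. Cut $s$ into intervals of length $q+1$ and a shorter remainder. Each interval contains a return, so all but $o(2^qq!/q)$ of them contain a nonexceptional return with a typical label. Each of these intervals accounts for $(\frac32+o(1))q$ letters of $w$, and the result follows.
\end{proof}

For the lower bound, fix an even integer $J\ge4$. Implied constants may now depend on $J$. We first construct periodic skeletons with periodic bits, which we call \emph{tours}, using the labels of deficiency less than $J$. We then join the tours using labels of larger deficiency.

\medskip\noindent
{\bf Tours of deficiency $t$, for $1\le t<J$.}
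Form a directed graph on the words $v=v_1\cdots v_{q-t}$ with distinct letters. For each ordering $y$ of the $t$ missing letters, join $v$ to the word formed by the last $q-t$ letters of $vv_1y$. Every outdegree is $t!$ and, by symmetry, so is every indegree. By Hall's theorem, the vertices can be partitioned into directed cycles.

Following a cycle with $m$ vertices gives a skeleton of period $p=m(t+1)$. Each of its vertices $v$ gives one return $vv_1$ per period. There are no other returns, since deleting the first letter of $vv_1y$ leaves a permutation of the alphabet.

To choose the bits, let $r=q-t-1$ and take the directed graph on $\mathbb Z_p\times\{0,1\}^{r-1}$ with edges
\[(x,b_1\cdots b_{r-1})\to(x+1,b_2\cdots b_r).\]
It is strongly connected, with all indegrees and outdegrees equal to $2$. An Euler circuit gives a bit sequence of period $p2^r$ in which each string of length $r$ begins once per period in each residue class modulo $p$. This is a perfect necklace in the sense of~\cite{ABFY}. The resulting tours use each label of deficiency $t$ exactly once, and their periods sum to $(t+1)N_t$.

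\medskip\noindent
{\bf Tours of deficiency $0$.}
For each of the $(q-1)!$ cyclic orders of the alphabet, take the skeleton of period $q$ which follows that order. To use almost every label twice, we change the bits only about once in every $2q$ positions. The changes are governed by interleaved Gray codes, an idea familiar from~\cite{GG}.

Index the coordinates of $\mathbb F_2^q$ by $0,\dots,q-1$. The vectors of even weight have a basis $f_1,\dots,f_{q-1}$, where $f_i$ has ones in coordinates $i-1$ and $i$. Split $\{1,\dots,q-1\}$ into intervals $I_0,\dots,I_{J-1}$ of sizes as equal as possible, listed from right to left. By the prime number theorem, there are distinct primes $p_h$ with $(1-o(1))2^{|I_h|}\le Jp_h\le2^{|I_h|}$. A hypercube has cycles of all even lengths from $4$ up to its order. We may therefore choose a cycle of length $Jp_h$ in the cube spanned by $\{f_i:i\in I_h\}$.

Adding one vertex from each cycle identifies $\prod_h\mathbb Z_{Jp_h}$ with a set of $(1-o(1))2^{q-1}$ vectors of even weight. Permute this set by the following rule: given $(z_0,\dots,z_{J-1})$, add $1$ to $z_h$, where $h\equiv z_0+\dots+z_{J-1}\pmod J$. The coordinates are increased in cyclic order. Hence there are $J^{J-2}$ orbits, each of length $J^2\prod_hp_h$, and every $z_h$ is uniformly distributed on every orbit.

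Write an orbit as a periodic sequence of vectors $v_m=v_{m-1}+f_{i_m}$. Choose integers $x_m\equiv i_m\pmod q$ with $q<x_{m+1}-x_m\le2q$. Since the $i_m$ visit the intervals cyclically from right to left,
\[x_{m+1}-x_m\ge2q-2q/J-O(1).\]
For $x_m\le x<x_{m+1}$, require the bits at positions $x+1,\dots,x+q-1$ to agree with the corresponding coordinates of $v_m$, taken modulo $q$. These requirements are consistent. Indeed, the windows for $x=x_m-1$ and $x=x_m$ overlap only in coordinates other than $i_m-1$ and $i_m$, where $v_{m-1}$ and $v_m$ agree.

This gives one tour for each orbit and each cyclic order. The label of the return $[x,x+q]$ determines the cyclic order, the residue of $x$ and all but one coordinate of $v_m$. By parity, it determines $v_m$. So, modulo the period of the tour, equal labels occur only in pairs at distance $q$, and these are linked. The periods of all these tours sum to at least $(2-2/J-o(1))N_0$.

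\begin{lemma}\label{lem:join}
There is a word avoiding $Z_3$ whose skeleton has length at least
\[(2-2/J-o(1))N_0+\sum_{t=1}^{J-1}(t+1)N_t.\]
\end{lemma}

\begin{proof}
Assign to each tour a permutation $\pi$ of the alphabet appearing in its skeleton. For positive deficiency, take one obtained from $vv_1y$ as above. Its last $q-t$ letters determine the tour, so each permutation is assigned to $O(1)$ tours.

We cut a finite \emph{piece} from each tour. Start at a uniformly random translate of the chosen occurrence of $\pi$ by a multiple of the skeleton period ($p$ or $q$). For positive deficiency, finish with the occurrence of $\pi$ one full tour period later. For deficiency $0$, finish $2q$ positions earlier than this, so that no linked pair is split between the two ends. Within the collection of pieces, equal labels are now linked.

Any fixed set of $\lceil2q/3\rceil$ consecutive bits in the initial or final $\pi$ of a piece takes any given value with probability $2^{-\Omega(q)}$. For positive deficiency, these bits are uniform. For deficiency $0$, all but at most one of them are coordinates of a single vector $v_m$, where each $m$ in the orbit has probability at most twice the uniform one. These coordinates cover some $I_h$, and so determine the coefficients of the $f_i$ with $i\in I_h$ up to complementation. This leaves at most two values for $z_h$, so the probability is at most $4/(Jp_h)$.

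Let $\pi^\circ$ be $\pi$ with its first $J$ and last $J$ letters removed. If $P_1,\dots,P_l$ are the pieces assigned to $\pi$, where possibly $l=0$, form
\[\pi^\circ P_1\pi^\circ P_2\cdots\pi^\circ P_l\pi^\circ.\]
Concatenate these words over all $\pi$, in an order where successive permutations differ by an adjacent transposition~\cite{Jo}. Give all the words $\pi^\circ$ independent uniform bits. The resulting skeleton has the required length. It remains to deal with the \emph{new} returns, those not lying inside a piece.

A return cannot have a whole permutation in its interior. Nor can it have a whole $\pi^\circ$ there, since its end letter would then be within $O(1)$ places of both ends of $\pi$. Thus, each new return lies in a junction $\pi\pi^\circ$, $\pi^\circ\pi$ or $\pi^\circ\sigma^\circ$, where $\sigma$ is the successor of $\pi$. In the first case it misses exactly the first $J$ letters of $\pi$, and in the second exactly the last $J$. In the third it misses between $2J-1$ and $2J+1$ letters. In particular, no new return has the same label as a return inside a piece.

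After the deletion of at most two letters, the letter sequence in the label of a new return is a rotation of a subsequence of $\pi$ of length $q-O(1)$. It therefore leaves only $q^{O(1)}$ possibilities for $\pi$. It follows that each new return shares its letter sequence with only $q^{O(1)}$ others.

For each pair of new returns with the same letter sequence, let the bad event be that their labels are equal. Their interiors are disjoint. If one of them has at least $q/4$ interior positions in words of the form $\pi^\circ$, then the event has probability at most $2^{-q/4}$. Otherwise, each has at least $2q/3$ consecutive interior positions in an end of a piece. These pieces are different, since returns at opposite ends of one piece miss different letters, while returns at the same junction begin with different letters. By independence and the estimate above, the event again has probability $2^{-\Omega(q)}$.

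Take as variables the starting points of the pieces and the bit strings on the individual words $\pi^\circ$. Each bad event depends on at most four variables, and each variable is involved in $q^{O(1)}$ events. By Lemma~\ref{lem:LLL}, some outcome gives all new returns distinct labels. The corresponding word avoids $Z_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f3}]
Lemma~\ref{lem:count} gives $f(3,q)\le(\frac32+o(1))S$. Since $J$ can be taken arbitrarily large, Lemma~\ref{lem:join} gives words avoiding $Z_3$ whose skeletons have length $(1-o(1))S$. By the second part of Lemma~\ref{lem:count}, these words have length $(\frac32-o(1))S$. Finally, $\frac32S=(\frac34+\frac98\sqrt e+o(1))2^qq!$.
\end{proof}

\section{Concluding remarks}

{\bf Fixed alphabets.}
For a fixed large $q$, Theorem~\ref{thm:ab} shows that $\log g(n,q)$ grows exponentially in $n$, with a base between $q-O(1)$ and $q+1$. We have not determined this base, and our lower bound says nothing new for small alphabets. One source of loss is that we use only the fact that the two halves of an abelian copy of $Z_n$ are anagrams, ignoring the agreement of their smaller parts. It would be interesting to know whether $\log g(n,q)=\Theta((q+1)^{n-2})$ for all $n\ge3$ and $q\ge2$.

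\medskip\noindent
{\bf Longer patterns.}
The proof of Theorem~\ref{thm:f3} depends on having an explicit list of the minimal copies of $Z_2$ and knowing how they can follow one another. We have no comparable description for $Z_3$, and our method does not give an asymptotic formula for $f(n,q)$ for any $n\ge4$.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ABFY} N. \'Alvarez, V. Becher, P. A. Ferrari and S. A. Yuhjtman, Perfect necklaces, \emph{Adv. in Appl. Math.} {\bf 80} (2016), 48--61.

\bibitem{BEM} D. R. Bean, A. Ehrenfeucht and G. F. McNulty, Avoidable patterns in strings of symbols, \emph{Pacific J. Math.} {\bf 85} (1979), 261--294.

\bibitem{CG} A. Carayol and S. G\"oller, On long words avoiding Zimin patterns, arXiv:1902.05540.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Tower-type bounds for unavoidable patterns in words, arXiv:1704.03479.

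\bibitem{CR} J. Cooper and D. Rorabaugh, Bounds on Zimin word avoidance, arXiv:1409.3080.

\bibitem{CL} J. Currie and V. Linek, Avoiding patterns in the abelian sense, \emph{Canad. J. Math.} {\bf 53} (2001), 696--714.

\bibitem{GG} L. Goddyn and P. Gvozdjak, Binary Gray codes with long bit runs, \emph{Electron. J. Combin.} {\bf 10} (2003), R27.

\bibitem{Gr} M. Gruznov, Binary words avoiding the fourth Zimin pattern: the exact threshold $f(4,2)=18615$, arXiv:2612.15624.

\bibitem{Jo} S. M. Johnson, Generation of permutations by adjacent transposition, \emph{Math. Comp.} {\bf 17} (1963), 282--285.

\bibitem{Ju} V. Jug\'e, Abelian Ramsey length and asymptotic lower bounds, arXiv:1609.06057.

\bibitem{K} V. Ker\"anen, Abelian squares are avoidable on 4 letters, in \emph{ICALP 1992}, Lecture Notes in Comput. Sci. {\bf 623}, 41--52.

\bibitem{RS} W. Rytter and A. M. Shur, On searching Zimin patterns, arXiv:1409.8235.

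\bibitem{T} J. Tao, Pattern occurrence statistics and applications to the Ramsey theory of unavoidable patterns, arXiv:1406.0450.

\bibitem{Z} A. I. Zimin, Blocking sets of terms, \emph{Math. USSR-Sb.} {\bf 47} (1984), 353--364.

\end{thebibliography}

\end{document}
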